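\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\a}{\alpha}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sv}{\mathbf S}
\newcommand{\T}{\mathbf T}
\newcommand{\x}{\mathbf x}
\newcommand{\z}{\mathbf z}
\newcommand{\w}{\mathbf w}
\newcommand{\uu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\Th}{\boldsymbol\Theta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\vep}{\varepsilon}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\var}{\operatorname{var}}
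\allowdisplaybreaks

\begin{document}
\title[Sharp conditions for self-normalized sums]{Sharp conditions for self-normalized partial sums of heavy-tailed time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regularly varying stationary sequence with index $\a\in(0,2)$, including $\a=1$, we give necessary and sufficient conditions for the joint convergence of sums, maxima and $\ell^p$-moduli to the limit prescribed by the spectral tail process. Under a mixing condition for short blocks we identify the exact anti-clustering condition. Under strong mixing the joint convergence is equivalent to the convergence of the scalar sums of norms. For $\a>1$ it is also equivalent to a large deviation relation, and our mixing rate is optimal. Finally, we answer a question of Matsui, Mikosch and Wintenberger. The expected ratio of sum and maximum need not converge under their assumptions. It does if the strong mixing coefficients are $o(1/n)$, and $O(1/n)$ is not enough.
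\end{abstract}
\maketitle

\section{Introduction}
Let $(\X_t)_{t\in\mathbb Z}$ be a strictly stationary sequence in $\R^d$ with generic element $\X$, and put $\ov F(x)=\P(|\X|>x)$. Throughout, the sequence is \emph{regularly varying with index $\a\in(0,2)$} in the sense of Davis and Hsing \cite{DH} and Basrak and Segers \cite{BS}: given $|\X_0|>x$, the finite-dimensional distributions of $(\X_t/x)$ converge to those of $(Y\Th_t)$ as $x\to\infty$. Here $\P(Y>y)=y^{-\a}$, $y\ge1$, and $Y$ is independent of the \emph{spectral tail process} $\Th=(\Th_t)$. We choose $(a_n)$ with $n\ov F(a_n)\to1$ and write
\[
\Sv_n=\sum_{t=1}^n\X_t,\quad M_n=\max_{1\le t\le n}|\X_t|,\quad
\gamma_{n,p}=\Big(\sum_{t=1}^n|\X_t|^p\Big)^{1/p},\quad G_n=\gamma_{n,1}.
\]

Matsui, Mikosch and Wintenberger \cite[Theorems 3.1 and 3.2]{MMW} proved that $a_n^{-1}(\Sv_n,M_n,\gamma_{n,p})$ converges in distribution for $p>\a$ and $\a\ne1$, with $\E[\X]=\mathbf 0$ if $\a>1$. This gives limits for the ratios $\Sv_n/M_n$ and $\Sv_n/\gamma_{n,p}$, in which the unknown $a_n$ cancels. They assume a mixing condition for blocks of length $r_n$ and the anti-clustering condition
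\begin{equation}\label{old}
\lim_{k\to\infty}\limsup_{n\to\infty}\,n\sum_{j=k}^{r_n}
\E\big[(|a_n^{-1}\X_0|\wedge1)(|a_n^{-1}\X_j|\wedge1)\big]=0 .
\end{equation}
They leave open whether $\E[\Sv_n/M_n]$ converges \cite[Remark 4.2]{MMW}. Their sequel \cite{MMW2} keeps these assumptions and studies the moments of the limit ratios.

We improve on this theorem in three steps, each for all $\a\in(0,2)$.

First, we find the exact anti-clustering condition (Theorem \ref{thA}). In essence, the sum over $j$ in \eqref{old} moves inside the second truncation. The new condition holds if and only if the blocks are short and the vector, extended by $G_n$, converges. For $\a<1$ the joint convergence holds as soon as the maxima converge to the predicted limit.

For $\a>1$, ``short'' means $r_n=o(a_n^2/n)$, and \eqref{old} forces this as well. The restriction is costly. If the strong mixing coefficients $\kappa(n)$ are of order $n^{-\beta}$, the usual requirement $(n/r_n)\kappa(r_n)\to0$ leads to $\beta\ge2(\a-1)/(2-\a)$, which is unbounded as $\a\uparrow2$. Our second result removes the restriction (Theorem \ref{thB}). If $\kappa(n)=o(n\ov F(n))$, which holds for every $\beta>\a-1$, then the joint convergence is equivalent to the stable limit theorem for $G_n$ alone, and to a precise large deviation relation for $G_n$. The rate cannot be relaxed to $O(n\ov F(n))$.

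Third, we settle the question about expectations. They need not converge under the assumptions of \cite{MMW}. They do converge if in addition $\kappa(n)=o(1/n)$, and this rate is optimal (Theorem \ref{thC} and Example \ref{ex3}).

The closest earlier work besides \cite{MMW} is the following. The point process method of \cite{DH} covers $\a\in[1,2)$ under a vanishing-small-values condition on the centered signed sums; see Basrak et al.\ \cite{BPS}, who treat $\a=1$ under a logarithmic moment condition like ours, and Krizmani\'c \cite{K2} for self-normalized sums. Bartkiewicz et al.\ \cite{BJMW} prove stable limits for $\Sv_n$ by a telescoping argument, which we adapt. Our anti-clustering condition is the analogue of theirs for $(|\X_t|)$, so the main point of Theorem \ref{thA} is its necessity. Denker and Jakubowski \cite{DJ} and Jakubowski \cite{J} characterize the stable convergence of partial sums through tail probabilities of these same sums. In Theorem \ref{thB}, by contrast, the norms alone control the signed sums and the other statistics. Buritic\'a et al.\ \cite{BMW} derive the large deviation relation from an anti-clustering and a small-values condition. Criteria for functional convergence in the absence of clusters are due to Tyran-Kami\'nska \cite{TK} and Krizmani\'c \cite{K1}.

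Our results have two limitations. For $\a\ge1$, necessity refers to the vector that includes $G_n$; we do not characterize the cases where $\Sv_n$ converges only through cancellation. For $\a=1$, we do not claim that the mixing rate in Theorem \ref{thB} is optimal.

Section \ref{s2} introduces the conditions and the limit vector. Section \ref{s3} treats the joint convergence and Section \ref{s4} the expectations of the ratios. The examples in Section \ref{s5} show that the results are sharp. Two lemmas are proved in the Appendix.

\section{Preliminaries}\label{s2}
We write $\Z_t=a_n^{-1}\X_t$, $\ov u=u\wedge1$ for $u\ge0$, and $e_n=\E\big[\,\ov{|\Z_0|}\,\big]$. The letter $C$ denotes positive constants that may change from line to line. We freely use Karamata's theorem and Potter's bounds \cite{BGT}. In particular, $e_n\asymp1/n$ for $\a<1$, $e_n=n^{-1+o(1)}$ for $\a=1$, and $e_n\asymp1/a_n$ for $\a>1$.

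\subsection{Mixing conditions}
Fix $p>\a$. A \emph{test function} is a function
\[
h(\z)=\exp\big(i\uu^\top\z+iv|\z|-\lambda|\z|^p\big)\,\1(|\z|\le x),\qquad\z\in\R^d,
\]
with $\uu\in\R^d$, $v\in\R$, $\lambda\ge0$ and $x\in(0,\infty]$. Put $h_t=h(\Z_t)$ and $H_{a,b}=\prod_{t=a}^bh_t$. Then $\E[H_{1,n}]$ is a hybrid characteristic function--Laplace transform, as in \cite{MMW}. For integers $r_n\to\infty$ with $k_n=[n/r_n]\to\infty$, the \emph{mixing condition} is
\begin{equation}\tag{MX}\label{MX}
\E[H_{1,n}]=\big(\E[H_{1,r_n}]\big)^{k_n}+o(1)\quad\text{for every test function $h$.}
\end{equation}
The mixing conditions of \cite{MMW} are the cases $v=\lambda=0$ and $v=0$.

The \emph{strong mixing coefficient} $\kappa(n)$ is the supremum of $|\P(A\cap B)-\P(A)\P(B)|$ over $A\in\sigma(\X_t,t\le0)$ and $B\in\sigma(\X_t,t\ge n)$. Real variables bounded by $1$ and measurable with respect to these two $\sigma$-fields have covariance at most $4\kappa(n)$ in modulus \cite[Chapter 17]{IL}. Hence, if $V_1,\dots,V_N$ are complex, bounded by $1$, and determined by time intervals at mutual distance at least $\ell$, then
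\begin{equation}\label{VR}
\Big|\E\Big[\prod_jV_j\Big]-\prod_j\E[V_j]\Big|\le16N\kappa(\ell).
\end{equation}

\subsection{The anti-clustering condition}
Define
\[
\Delta_n(k)=k_n\sum_{m=k+1}^{r_n-1}\E\Big[\,\ov{|\Z_0|}\cdot\ov{|\Z_{k+1}|+\dots+|\Z_m|}\,\Big].
\]
Our \emph{anti-clustering condition} is
\begin{equation}\tag{AC}\label{AC}
\lim_{k\to\infty}\limsup_{n\to\infty}\Delta_n(k)=0 .
\end{equation}
It follows from \eqref{old}, since $u\mapsto\ov u$ is subadditive. In turn, it implies an averaged form of the condition of Davis and Hsing: for every $x>0$,
\begin{equation}\tag{DH}\label{DH}
\lim_{k\to\infty}\limsup_{n\to\infty}\,k_n\sum_{m=k+1}^{r_n-1}
\P\Big(|\Z_0|>x,\ \max_{k<j\le m}|\Z_j|>x\Big)=0 .
\end{equation}
We call the blocks \emph{short} if
\begin{equation}\tag{SB}\label{SB}
n\,r_n\,e_n^2\to0 .
\end{equation}
This is automatic for $\a<1$. For iid sequences it is equivalent to \eqref{old}.

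We will use an elementary inequality. If $z_t\ge0$ and $B=\sum_tz_t$, then for $k\ge0$,
\begin{equation}\label{elem}
\tfrac12B\ov B\le\sum_tz_t\,\ov{\textstyle\sum_{s\ge t}z_s}
\le(k+1)\sum_tz_t^2+\sum_tz_t\,\ov{\textstyle\sum_{s>t+k}z_s}.
\end{equation}
Indeed, the middle term is an upper Riemann sum for $\int_0^B\ov u\,du$, and the second bound follows from subadditivity and the Cauchy--Schwarz inequality.

\subsection{Properties of regularly varying stationary sequences}
For $\x=(\x_t)$ let $\|\x\|_p=(\sum_t|\x_t|^p)^{1/p}$ and $\|\x\|_\infty=\sup_t|\x_t|$. One has $\|\Th\|_\a<\infty$ a.s.\ if and only if $\Th_t\to\mathbf 0$ a.s.\ as $t\to+\infty$; see \cite{Jan} and \cite[Section 3.2]{BMW}. In this case we put
\[
\Q=\Th/\|\Th\|_\a,\qquad \theta=\E[\|\Q\|_\infty^\a],\qquad
\nu=\int_0^\infty\P(y\Q\in\cdot)\,d(-y^{-\a}).
\]
The tail measure of $(\X_t)$ is then the sum of all shifts of $\nu$ \cite{DHS,Jan,PS}. That is, $\P(x^{-1}(\X_1,\dots,\X_k)\in\cdot)/\ov F(x)$ converges vaguely, away from the origin, to $\mu_k=\sum_t\nu((\x_{t+1},\dots,\x_{t+k})\in\cdot)$. Controlling small and large values by Karamata's theorem, one obtains the following form of this fact.

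\begin{lemma}\label{lemRV}
Assume $\|\Th\|_\a<\infty$ a.s. Let $f$ be $\mu_k$-a.e.\ continuous with $|f(\x)|\le C\min(\|\x\|_1^s,\|\x\|_1^{s'})$ for some $0\le s'<\a<s$. Then
\[
\frac{\E[f(x^{-1}(\X_1,\dots,\X_k))]}{\ov F(x)}\to\int\sum_tf(\x_{t+1},\dots,\x_{t+k})\,\nu(d\x),\qquad x\to\infty .
\]
\end{lemma}
In our applications $f$ jumps only on level sets of homogeneous functions, and these are $\mu_k$-null.

The limit vector is defined under the \emph{cluster condition}
\begin{equation}\tag{Q}\label{Q}
\|\Th\|_\a<\infty\ \text{a.s.},\quad\text{and}\quad
\begin{cases}
\E\big[\sum_t|\Q_t|\log(1/|\Q_t|)\big]<\infty&\text{if }\a=1,\\
c_Q:=\E[\|\Q\|_1^\a]<\infty&\text{if }\a>1 .
\end{cases}
\end{equation}
For $0<q\le s$, the integral $\int_0^\infty\ov{yq}\cdot\ov{ys}\,d(-y^{-\a})$ is of the exact order $q^\a$, $q(1+\log(s/q))$ or $qs^{\a-1}$ according as $\a<1$, $\a=1$ or $\a>1$. Therefore, when $\|\Th\|_\a<\infty$ a.s., \eqref{Q} is equivalent to
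\begin{equation}\label{Jfin}
\int\sum_t\ov{|\x_t|}\cdot\ov{\|\x\|_1}\,\nu(d\x)<\infty .
\end{equation}

In the same three cases let $\chi(\z)$ equal $\mathbf 0$, $\z\1(|\z|\le1)$ or $\z$, and use the same notation for scalars. The centering constants are $\bb_n=n\E[\chi(\Z_0)]$ and $b_n'=n\E[\chi(|\Z_0|)]$. Let $(\x^{(j)})$ be a Poisson process with intensity $\nu$. Define $\eta_\a=\sup_j\|\x^{(j)}\|_\infty$, $\zeta_{\a,p}^p=\sum_j\|\x^{(j)}\|_p^p$ and
\[
\bxi_\a=\lim_{\vep\downarrow0}\Big(\sum_{j:\|\x^{(j)}\|_1>\vep}\sum_t\x^{(j)}_t-\int_{\|\x\|_1>\vep}\sum_t\chi(\x_t)\,\nu(d\x)\Big).
\]
The limit exists in probability under \eqref{Q}. Define $\xi_\a'$ in the same way with norms in place of vectors. Then $\bxi_\a$ and $\xi_\a'$ are $\a$-stable, and $\P(\eta_\a\le x)=e^{-\theta x^{-\a}}$. For a test function $h$ put $H(\x)=\prod_th(\x_t)$ and $l_h(\z)=i\uu^\top\chi(\z)+iv\chi(|\z|)$. The joint transform $\Psi(h)$ of the four limits is given by
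\begin{equation}\label{Psi}
\log\Psi(h)=\int\Big(H(\x)-1-\sum_tl_h(\x_t)\Big)\nu(d\x).
\end{equation}
For $\a\neq1$ and $v=0$ this is the transform found in \cite{MMW}.

\section{Joint convergence of sums, maxima and norms}\label{s3}
We study the joint convergence
\begin{equation}\tag{J}\label{J}
\big(a_n^{-1}\Sv_n-\bb_n,\ a_n^{-1}G_n-b_n',\ a_n^{-1}M_n,\ a_n^{-1}\gamma_{n,p}\big)\std(\bxi_\a,\xi_\a',\eta_\a,\zeta_{\a,p}).
\end{equation}
It is equivalent to $\E[H_{1,n}]e^{-n\E[l_h(\Z_0)]}\to\Psi(h)$ for all test functions. Two of its marginal statements are
\begin{gather}
a_n^{-1}G_n-b_n'\std\xi_\a',\tag{G}\label{G}\\
a_n^{-1}M_n\std\eta_\a.\tag{M}\label{M}
\end{gather}

\subsection{The exact anti-clustering condition}
\begin{theorem}\label{thA}
Let $\a\in(0,2)$ and $p>\a$, and assume \eqref{MX}. The following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{AC} holds.
\item[(ii)] \eqref{SB}, \eqref{Q} and \eqref{J} hold.
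\item[(iii)] \eqref{SB}, \eqref{Q} and \eqref{G} hold.
\end{enumerate}
For $\a<1$ they are also equivalent to each of the following.
\begin{enumerate}
\item[(iv)] \eqref{Q} and \eqref{M} hold.
\item[(v)] \eqref{DH} holds.
\end{enumerate}
Moreover, without any mixing assumption, \eqref{AC} implies \eqref{Q} and
\begin{equation}\label{block}
\big(\E[H_{1,r_n}]\big)^{k_n}e^{-n\E[l_h(\Z_0)]}\to\Psi(h)\quad\text{for every test function $h$.}
\end{equation}
\end{theorem}

By \eqref{block}, a subvector in \eqref{J} converges whenever \eqref{AC} holds and \eqref{MX} holds for the corresponding test functions. Thus the theorem contains Theorems 3.1 and 3.2 of \cite{MMW}.

For $\a\ne1$, clustering changes the scale of $\xi_\a'$ by the factor $(\E[\|\Q\|_1^\a])^{1/\a}$. For $\a=1$ the scale is that of the iid case, and clustering shifts $\xi_1'$ by $\E[\sum_t|\Q_t|\log|\Q_t|]$. The implication (iii)$\Rightarrow$(i) says that any dependence violating \eqref{AC} is visible in the limit behavior of $G_n$.

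\begin{proof}
\emph{Step 1: \eqref{AC} implies \eqref{Q} and \eqref{SB}.}
By regular variation, \eqref{DH} gives $\P(Y\sup_{j>k}|\Th_j|>1)\to0$ as $k\to\infty$. Since $Y$ is unbounded and independent of $\Th$, we get $\Th_j\to\mathbf 0$ a.s., hence $\|\Th\|_\a<\infty$ a.s. For $\a<1$ this is \eqref{Q}. In general, Lemma \ref{lemRV} and monotone convergence give
\[
\int\sum_t\ov{|\x_t|}\cdot\ov{\textstyle\sum_{s>t+k}|\x_s|}\,\nu(d\x)\le\limsup_n\Delta_n(k),
\]
which is finite for large $k$. As $\int\sum_t(\ov{|\x_t|})^2\nu(d\x)<\infty$, inequality \eqref{elem} yields \eqref{Jfin}.

Let $\vep\le1$, $k\ge1$ and $B=\sum_{t=1}^{r_n}|\Z_t|\1(|\Z_t|\le\vep)$. Since $u\ov u\ge u^2/(1+u)$ and the latter function is convex, \eqref{elem} gives, for large $n$,
\[
k_n\frac{(\E[B])^2}{1+\E[B]}\le k_n\E[B\ov B]\le Ck\vep^{2-\a}+2\Delta_n(k).
\]
Thus $\E[B]\to0$. Moreover, $r_ne_n\le\E[B]+r_n\ov F(\vep a_n)$ and $k_n(r_n\ov F(\vep a_n))^2\to0$. Letting $n\to\infty$, $\vep\downarrow0$ and $k\to\infty$ in this order, we obtain \eqref{SB}.

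\emph{Step 2: a telescoping identity.}
Assume \eqref{SB} and \eqref{Q}. In this step $h$ is one of the following:
\begin{itemize}
\item a test function with $p\ge1$ or $\lambda=0$;
\item $h(\z)=e^{-|\z|}$, with $l_h(\z)=-\chi(|\z|)$;
\item for $\a<1$, a test function redefined to be $1$ near the origin.
\end{itemize}
In each case $|h|\le1$ and $|1-h(\z)|\le C\ov{|\z|}$, and we define $\Psi(h)$ by \eqref{Psi}. From $H_{1,r}-1=\sum_{t=1}^r(h_t-1)H_{t+1,r}$ and stationarity,
\[
A_n:=k_n\E[H_{1,r_n}-1]-k_nr_n\E[h_0-1]=k_n\sum_{m=1}^{r_n-1}\E[(h_0-1)(H_{1,m}-1)].
\]
By Lemma \ref{lemRV},
\[
n\E[(h_0-1)(H_{1,k}-1)]\to A^{(k)}:=\int\sum_t(h(\x_t)-1)\Big(\prod_{s=t+1}^{t+k}h(\x_s)-1\Big)\nu(d\x).
\]
Hence $A_n=A^{(k)}+R_n(k)+o(1)$ for fixed $k$, where
\[
R_n(k)=k_n\sum_{m=k+1}^{r_n-1}\E[(h_0-1)H_{1,k}(H_{k+1,m}-1)].
\]
By \eqref{Jfin} and dominated convergence, as $k\to\infty$,
\[
A^{(k)}\to A:=\int\Big(H(\x)-1-\sum_t(h(\x_t)-1)\Big)\nu(d\x).
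\]
Lemma \ref{lemRV} also shows that $n\E[h_0-1-l_h(\Z_0)]\to\log\Psi(h)-A$. Finally, $(n-k_nr_n)\E|h_0-1|\le Cr_ne_n\to0$. Therefore
\begin{equation}\label{exp}
k_n\E[H_{1,r_n}-1]-n\E[l_h(\Z_0)]\to\log\Psi(h)
\end{equation}
holds if and only if
\begin{equation}\label{rem}
\lim_{k\to\infty}\limsup_{n\to\infty}|R_n(k)|=0 .
\end{equation}

\emph{Step 3: sufficiency.}
Let $\a\ge1$ and assume \eqref{AC}. Then $|R_n(k)|\le C\Delta_n(k)$, so \eqref{exp} holds. Since $k_n|\E[H_{1,r_n}-1]|^2\le Cnr_ne_n^2\to0$, we get \eqref{block}.

Let $\a<1$ and assume only \eqref{DH}, which gives \eqref{Q} by Step 1. Redefine $h$ to be $1$ on $\{|\z|\le\vep\}$. Then \eqref{rem} follows from \eqref{DH} with $x=\vep$, so \eqref{exp} holds for the modified function. The modification changes both sides of \eqref{exp} by $O(\vep^{(p\wedge1)-\a})$. Hence \eqref{exp} holds for $h$. Since $l_h=0$, \eqref{block} follows.

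With \eqref{MX}, this proves (i)$\Rightarrow$(ii) and, for $\a<1$, (v)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii), (ii)$\Rightarrow$(iv) and (i)$\Rightarrow$(v) are clear.

\emph{Step 4: {\rm(iii)} implies {\rm(i)}.}
Let $B=a_n^{-1}G_{r_n}$. By \eqref{MX} and \eqref{G}, the sum of $k_n$ independent copies of $B$, minus $b_n'$, converges in distribution to $\xi_\a'$. The array is infinitesimal because $\E[\ov B]\le r_ne_n\to0$. The limit has no Gaussian part and has L\'evy measure $\Pi=\nu(\|\x\|_1\in\cdot)$. The classical convergence criterion \cite[\S25]{GK} yields
\begin{gather*}
k_n\P(B>y)\to\Pi(y,\infty)\quad(y>0),\qquad
\lim_{\delta\downarrow0}\limsup_nk_n\var\big(B\1(B\le\delta)\big)=0,\\
k_n\E[B\1(B\le1)]-b_n'\to\int\Big(\|\x\|_1\1(\|\x\|_1\le1)-\sum_t\chi(|\x_t|)\Big)\nu(d\x).
\end{gather*}
By \eqref{SB}, $k_n(\E[\ov B])^2\to0$, so the variance can be replaced by the second moment. Consequently
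\[
k_n\E[e^{-B}-1+B\1(B\le1)]\to\int(e^{-y}-1+y\1(y\le1))\,\Pi(dy).
\]
The last two displays give \eqref{exp}, and hence \eqref{rem}, for $h(\z)=e^{-|\z|}$. For this $h$ all terms of $R_n(k)$ are nonnegative. Since $\ov u\le2(1-e^{-u})$, we have for $0<\delta<1/e$,
\[
\Delta_n(k)\le4\delta^{-1}R_n(k)+4n\E[(1-h_0)\1(H_{1,k}<\delta)].
\]
By Lemma \ref{lemRV}, the limit of the last term is at most
\[
4\int\sum_t\ov{|\x_t|}\,\1\big(\|\x\|_1>\log(1/\delta)\big)\,\nu(d\x).
\]
This bound is free of $k$ and tends to $0$ as $\delta\downarrow0$, by \eqref{Jfin}. Thus \eqref{AC} holds.

\emph{Step 5: {\rm(iv)} implies {\rm(v)} for $\a<1$.}
Take $h(\z)=\1(|\z|\le x)$. Then \eqref{MX} and \eqref{M} give \eqref{exp}, so $\rho(k):=\limsup_nR_n(k)\to0$. Let $l<k<m$, and suppose that $|\Z_t|>x$ for $t=0$ and for some $t\in(k,m]$. Either there is another exceedance of $x$ in $(l,k]$, or the last exceedance in $[0,k]$ occurs at some $t\in[0,l]$. By stationarity, the upper limit over $n$ in \eqref{DH} is therefore at most
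\[
x^{-\a}\P\Big(Y\sup_{j>l}|\Th_j|>1\Big)+\sum_{t=0}^l\rho(k-t).
\]
Let $k\to\infty$ and then $l\to\infty$.
\end{proof}

\subsection{Joint convergence under strong mixing}
The next result involves no block lengths and no restriction to short blocks.

\begin{theorem}\label{thB}
Let $\a\in(0,2)$ and $p>\a$, and assume \eqref{Q} and $\kappa(n)\to0$. If $\a=1$, assume $\kappa(n)=O(n^{-\vep})$ for some $\vep\in(0,1]$. If $\a>1$, assume
\begin{equation}\label{rate}
\kappa(n)=o\big(n\ov F(n)\big).
\end{equation}
Then \eqref{J} and \eqref{G} are equivalent. For $\a<1$ they are also equivalent to \eqref{M}. For $\a>1$ they are also equivalent to
\begin{equation}\tag{LD}\label{LD}
\frac{\P(G_r>x)}{r\ov F(x)}\to c_Q\qquad\text{as $r\to\infty$ and $x/r\to\infty$.}
\end{equation}
\end{theorem}

Condition \eqref{LD} concerns only the upper tail of a sum of nonnegative terms, and it involves neither centering nor truncation. The control of the small values of $\Sv_n$ is a consequence, provided by Lemma \ref{lemvar}. Example \ref{ex2} shows that \eqref{rate} is optimal.

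\begin{proof}
\emph{The case $\a\le1$.}
Let $\ell_n=[\sqrt n]$. For $\a<1$ choose $r_n=o(n)$ with $\ell_n=o(r_n)$ and $k_n\kappa(\ell_n)\to0$. If $\kappa(n)=O(n^{-\vep})$, and in particular for $\a=1$, take
\begin{equation}\label{rn}
r_n=[n^{1-\vep/4}].
\end{equation}
Then $k_n\kappa(\ell_n)\to0$ and \eqref{SB} holds. Delete the incomplete block and the last $\ell_n$ indices of each block. This changes both sides of \eqref{MX} by at most $(k_n\ell_n+r_n)\E|1-h_0|$. The bound tends to $0$, because $\E|1-h_0|$ is $O(1/n)$ for $\a<1$ and $O(e_n)$ for $\a=1$. Now \eqref{VR} gives \eqref{MX}, and Theorem \ref{thA} applies.

\emph{The case $\a>1$: \eqref{LD} implies \eqref{J}.}
Replace the indicator in $h$ by a Lipschitz function of $|\z|$ with values in $[0,1]$ that differs from it only on $(x,x+\vep]$. This changes $\E[H_{1,n}]$ and $\log\Psi(h)$ by $O(\vep)$. So we may assume that $h=e^{iy}g$, where $y(\z)=\uu^\top\z+v|\z|$ and $g$ is Lipschitz, $0\le g\le1$, and $g(\z)=e^{-\lambda|\z|^p}$ near the origin. Note that $\E[1-g(\Z_0)]=O(1/n)$.

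Let $L$ be the integer in Lemma \ref{lemvar}. By \eqref{rate}, $(n/a_n)\kappa([\vep a_n])\to0$ for each $\vep>0$. Hence there are powers $\ell=\ell_n$ and $r=r_n$ of $L$ such that
\[
\ell\to\infty,\quad\ell=o(r),\quad r=o(a_n),\quad N\kappa(\ell)\to0,\qquad N:=[n/(r+\ell)].
\]
Split $\{1,\dots,n\}$ into $N$ large blocks of length $r$, each followed by a small block of length $\ell$, and a remainder.

The remainder contributes $O(r/a_n)$ in $L^1$ to the centered sum of the $y(\Z_t)$. By Lemma \ref{lemvar} with $x=a_n$, the centered sum over one small block has characteristic function $1+O(\ell/n)$. By \eqref{VR}, the small blocks together therefore contribute $o_\P(1)$. Deleting the factors $g(\Z_t)$ outside the large blocks costs $O((N\ell+r)/n)=o(1)$.

Put $U=\sum_{t=1}^ry(\Z_t)$, $B=a_n^{-1}G_r$ and
\[
\Phi=e^{-i\E[U]}H_{1,r}-1-i(U-\E[U]).
\]
By \eqref{VR}, it remains to show that $N\E[\Phi]\to\log\Psi(h)$. For small $\delta>0$, Lemma \ref{lemvar} and Karamata's theorem give
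\[
\limsup_nN\E[|\Phi|\1(B\le2\delta)]\le C(\delta^{2-\a}+\delta^{p-\a}).
\]
Let $\omega:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. The function
\[
f(\x)=\Big(H(\x)-1-i\sum_ty(\x_t)\Big)\omega(\|\x\|_1)
\]
satisfies the assumptions of Lemma \ref{lemwin}. Moreover,
\[
|\Phi\,\omega(B)-f(\Z_1,\dots,\Z_r)|\le2|\E[U]|\,\1(B>\delta),
\]
where $\E[U]\to0$ and $N\P(B>\delta)=O(1)$. Thus $N\E[\Phi\,\omega(B)]\to\int f\,d\nu$ by Lemma \ref{lemwin}(b). As $\delta\downarrow0$, this integral tends to $\log\Psi(h)$.

\emph{The case $\a>1$: \eqref{G} implies \eqref{LD}.}
Let $\mu=\E|\X|$ and $0<\delta<1/4$, and put $c_\delta=c_Q(1+\delta)^2(1-3\delta)^{-\a-1}$. We first show by an argument of Ottaviani type that
\begin{equation}\label{claim}
\limsup\frac{\P(G_r>x)}{r\ov F(x)}\le c_\delta\qquad\text{if $x\to\infty$ and $r/x\to\tau\in(0,\delta/(4\mu)]$.}
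\end{equation}
For $K>0$ put $m=[K^{-\a}/\ov F(x)]$, so that $Ka_m\sim x$. We use \eqref{G} and $\P(\xi_\a'>y)\sim c_Qy^{-\a}$. They allow us to fix $K$ so large that, for large $x$,
\begin{gather}
\max_{j\le m}\P(G_j-j\mu<-\delta x)\le\delta,\notag\\
\P(G_m-m\mu>(1-3\delta)x)\le(1+\delta)(1-3\delta)^{-\a}c_QK^{-\a}<\delta(1-3\delta).\label{tail}
\end{gather}
Let $\ell=\lceil\delta r\rceil$. Place $N=[m/(r+\ell)]$ blocks of length $r$ in $\{1,\dots,m\}$, each followed by a gap of length $\ell$. Put $q=\P(G_r>x)$ and $N'=N\wedge\lceil\delta/q\rceil$. For $j\le N'$ let $E_j$ be the event that
\begin{itemize}
\item block $j$ is the first block whose sum of norms exceeds $x$;
\item the sum of $|\X_t|-\mu$ over all indices before the preceding gap is at least $-\delta x$;
\item the same holds for the indices $t\le m$ after the following gap.
\end{itemize}
These events are disjoint, and
\[
\P(E_j)\ge q(1-2\delta)(1-\delta)-2\kappa(\ell).
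\]
The norms are nonnegative and $(r+2\ell)\mu\le\delta x$ for large $x$, so $G_m-m\mu>(1-3\delta)x$ on $E_j$. Also $N\kappa(\ell)\to0$ by \eqref{rate}. Hence \eqref{tail} gives
\[
\limsup N'q\le(1+\delta)(1-3\delta)^{-\a-1}c_QK^{-\a}<\delta .
\]
In particular, $N'=N$ eventually. Since $N\sim K^{-\a}/((1+\delta)r\ov F(x))$, \eqref{claim} follows.

Next consider $\psi(r,x)=r^{-1}\E[(G_r-x)_+]$. The function $u\mapsto(u-x)_+$ is superadditive on $[0,\infty)$, so
\begin{equation}\label{super}
\psi(r',x)\ge[r'/r]\,(r/r')\,\psi(r,x),\qquad r\le r'.
\end{equation}
Take $\tau=\delta/(4\mu)$, $x=r/\tau$ and an integer $K\ge2$. Then
\[
\psi(r,x)\le\frac1r\int_x^{Kx}\P(G_r>y)\,dy+\psi(Kr,Kx).
\]
By \eqref{claim} and Fatou's lemma, the first term is at most $(1+\delta)c_\delta\,x\ov F(x)/(\a-1)$ for large $r$. We iterate this bound. The remainder $\psi(K^jr,K^jx)$ tends to $0$ as $j\to\infty$ by the $L^1$ ergodic theorem, because $1/\tau>\mu$. For large $K$ and $x$, Potter's bounds give $\sum_{j\ge0}K^j\ov F(K^jx)\le(1+\delta)\ov F(x)$. Therefore
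\[
\psi(r,x)\le(1+\delta)^2c_\delta\,\frac{x\ov F(x)}{\a-1}\qquad\text{for $x=r/\tau$ and large $r$.}
\]

Now let $r\to\infty$ and $x/r\to\infty$. Comparing $r$ with $[\tau x]$ in \eqref{super} and letting $\delta\downarrow0$, we get $\limsup\psi(r,x)/(x\ov F(x))\le c_Q/(\a-1)$. Comparing $r$ with a fixed $k$ and using Lemma \ref{lemwin}(a) for $f(\x)=(\|\x\|_1-1)_+$, we get the matching lower bound. Hence
\[
\frac{\psi(r,tx)}{x\ov F(x)}\to\frac{c_Q\,t^{1-\a}}{\a-1},\qquad t>0.
\]
The left-hand side is convex in $t$, so the right derivatives at $t=1$ converge. This is \eqref{LD}. Since \eqref{J} implies \eqref{G}, the proof is complete.
\end{proof}

\section{Ratio limit theorems for self-normalized quantities}\label{s4}
Put $\cc_n=a_n\bb_n/n$ and $\gamma_{n,\infty}=M_n$. With the convention $0/0=0$, define
\[
\T_{n,p}=\frac{\Sv_n-n\cc_n}{\gamma_{n,p}\vee|\cc_n|},\qquad\a<p\le\infty .
\]
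In the setting of \cite{MMW} we have $\cc_n=\mathbf 0$, and $\T_{n,p}=\Sv_n/\gamma_{n,p}$. In general, the term $|\cc_n|=o(a_n)$ keeps the ratio bounded for fixed $n$. As in \cite{MMW}, let $\wt\Q$ have distribution $\theta^{-1}\E[\|\Q\|_\infty^\a\1(\Q/\|\Q\|_\infty\in\cdot)]$.

\begin{theorem}\label{thC}
Let $\a\in(0,2)$. Assume \eqref{Q}, $\kappa(n)=o(1/n)$ and
\[
(a_n^{-1}\Sv_n-\bb_n,\ a_n^{-1}M_n)\std(\bxi_\a,\eta_\a).
\]
If $\a=1$, assume also \eqref{G}. Then $(\T_{n,p})_{n\ge1}$ is uniformly integrable for each $p\in(\a,\infty]$. In particular, with Euler's constant $\gamma_E$,
\begin{equation}\label{mean}
\E[\T_{n,\infty}]\to\E[\bxi_\a/\eta_\a]=
\begin{cases}
(1-\a)^{-1}\E\big[\sum_t\wt\Q_t\big],&\a\ne1,\\[1mm]
\E\big[\sum_t\wt\Q_t\big(\gamma_E+\log(\theta|\wt\Q_t|)\big)\big],&\a=1.
\end{cases}
\end{equation}
Likewise, $\E[\T_{n,p}]\to\E[\bxi_\a/\zeta_{\a,p}]$ whenever $\T_{n,p}\std\bxi_\a/\zeta_{\a,p}$.
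\end{theorem}

Thus the expectations converge under the assumptions of \cite{MMW} together with $\kappa(n)=o(1/n)$. The value of $\E[\bxi_\a/\eta_\a]$ for $\a\ne1$ was found there. For $\a>1$, our proof of uniform integrability uses only the tightness of $a_n^{-1}\Sv_n-\bb_n$ and of $a_n/M_n$.

\begin{proof}
Since $\gamma_{n,p}\ge M_n$, it suffices to treat $p=\infty$. Below, $I$ is an interval in $\{1,\dots,n\}$, and $\vep_n$ denotes sequences tending to $0$. We write
\[
\wt\Sv_I=\sum_{t\in I}(\X_t-\cc_n),\qquad M_I=\max_{t\in I}|\X_t|,\qquad
T_I=\frac{|\wt\Sv_I|}{M_I\vee|\cc_n|}\le2|I| .
\]
For $\a>1$ let $W_I=a_n^{-1}|\wt\Sv_I|$. For $\a\le1$ let
\[
W_I=\Big|\sum_{t\in I}\big(\Z_t\1(|\Z_t|\le1)-\bb_n/n\big)\Big|+\sum_{t\in I}\1(|\Z_t|>1).
\]
In both cases $|\wt\Sv_I|\le W_I\,(a_n\vee M_I)$.

\emph{Step 1: the numerator.} We show that
\begin{equation}\label{UI}
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_I\E[(W_I\wedge n-K)_+]=0 .
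\end{equation}

Let $\a\le1$ and $r=r_n=[n^{3/4}]$, which is \eqref{rn} with $\vep=1$. Then \eqref{MX} and \eqref{SB} hold, so \eqref{AC} holds by Theorem \ref{thA}. Up to a bounded constant, $W_I$ is dominated by $d+1$ terms $C|\sum_{t\in I}(g(\Z_t)-\E[g(\Z_0)])|$ with $g$ real and $|g(\z)|\le\ov{|\z|}$.

Cut $I$ into blocks of length $r$. The remainder contributes at most $2re_n\to0$ in $L^1$. Let $U_j$ and $B_j$ be the sums of $g(\Z_t)$ and of $z_t=\ov{|\Z_t|}$ over block $j$, and let $K_1=2k+4$. Within a block,
\[
\sum_tz_t\,\1\Big(\sum_{s>t+k}z_s\ge1\Big)\ge B_j-(k+2).
\]
Hence $k_n\E[B_1\1(B_1>K_1)]\le2\Delta_n(k)$. So the centered sum of the $U_j\1(B_j>K_1)$ has $L^1$-norm at most $4\Delta_n(k)$. For the other part,
\[
\var\Big(\sum_jU_j\1(B_j\le K_1)\Big)\le3K_1k_n\E[B_1\ov{B_1}]+8K_1^2k_n\sum_{j=1}^{k_n}\kappa(jr).
\]
For large fixed $k$, the first term is bounded in $n$ by \eqref{elem} and \eqref{AC}. The second is $O(k_nr^{-1}\log n)=o(1)$. Thus $W_I$ is dominated by a term bounded in $L^2$ plus a term that is arbitrarily small in $L^1$, and \eqref{UI} follows.

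Let $\a>1$ and write $\wt\Sv_j=\Sv_j-j\E[\X]$. By tightness there is $\delta>0$ such that, for large $x$,
\[
\P(|\wt\Sv_j|>x)\le1/8\qquad\text{for all }j\le m:=[\delta/\ov F(x)].
\]
Take $x=Ka_n$ with $K$ large, and $\ell\le n$. Place $N=[m/(3n)]\ge1$ blocks of length $|I|$ in $\{1,\dots,m\}$, each with its own gap of length $\ell$ on either side. Put
\[
q=\P(|\wt\Sv_I|>5x),\qquad\varrho=\kappa(\ell)+\P(|\wt\Sv_\ell|>x),\qquad N'=N\wedge\lceil1/(2q)\rceil .
\]
For $j\le N'$ let $E_j$ be the following event. Block $j$ is the first block whose centered sum exceeds $5x$ in norm, and the centered sums over its two gaps and over the two remaining parts of $\{1,\dots,m\}$ have norms at most $x$. These events are disjoint and imply $|\wt\Sv_m|>x$. Moreover, $\P(E_j)\ge\frac38\cdot\frac78\,q-2\varrho$. If $q>100\varrho$, we get $0.3N'q\le1/8$, so $N'q<1/2$ and $N'=N$. In any case, therefore,
\[
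q\le100\varrho+1/N\le100\varrho+CK^{-(1+\a)/2}.
\]
Truncating the summands at $x/(2\ell)$ and applying Markov's inequality, we get $\P(|\wt\Sv_\ell|>x)\le C\ov F(x/\ell)$. For $K\le n$ and fixed $\vep\in(0,1)$ choose $\ell=\lceil\vep\sqrt{nK}\rceil$. With $\a'\in(\a,2)$, Potter's bounds give, for large $n$,
\[
\varrho\le\frac{\vep_n}{\vep\sqrt{nK}}+\frac{C\vep}{n}\Big(\frac nK\Big)^{\a'/2}.
\]
Integrating the bound for $q$ over $K\in[K_0,n]$, we obtain
\[
\E[(W_I\wedge n-5K_0)_+]\le C\big(K_0^{(1-\a)/2}+\vep+\vep_n/\vep\big).
\]
This proves \eqref{UI}.

\emph{Step 2: small values of the denominator.} We show that, with $\rho=\a/4$,
\begin{equation}\label{low}
\P(M_I\le a_n/y)\le Ce^{-y^\rho}+\vep_n/n,\qquad y\ge1,\quad|I|\ge n/5 .
\end{equation}
For fixed $x$, the function $f(m)=\P(M_m\le x)$ satisfies
\begin{equation}\label{rec}
f(3m)\le f(m)^2+\kappa(m).
\end{equation}
Choose $b$ with $\kappa(m)\le b/m$ for all $m$. By \eqref{M} there are $A$ and $x_0$ such that, for $x\ge x_0$, the number $m_0=\lceil A/\ov F(x)\rceil$ satisfies $f(m_0)\le1/8$ and $m_0\ge72b$. Induction in \eqref{rec} gives
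\[
f(3^jm_0)\le\tfrac14\,2^{-2^j}+6b/(3^jm_0),\qquad j\ge0 .
\]
Take $x=a_n/y\ge x_0$ and $m\ge n/20$. Then $m\ov F(x)\ge y^{\a/2}/C$ by Potter's bounds. Since $\log2/\log3>1/2$, we obtain $f(m)\le Ce^{-y^\rho}+C/n$. By monotonicity in $y$, this bound extends to $a_n/y<x_0$. One more application of \eqref{rec} turns $C/n$ into $\vep_n/n$.

\emph{Step 3: ratios of order $n$.} We show that
\begin{equation}\label{crude}
\P(T_I>n/l)\le\vep_n\,l^6/n,\qquad l\ge1,\quad|I|\ge n/5 .
\end{equation}
This is trivial for $l>n^{1/4}$, so let $l\le n^{1/4}$. Put $y_n=(2\log n)^{1/\rho}$. By \eqref{low}, we may assume $M_I>a_n/y_n$. For large $n$ we have $|\cc_n|\le a_n/\sqrt n\le M_I/(4l)$. Hence, if $T_I>n/l$, at least $m=n/(2l)$ indices $t\in I$ satisfy
\[
|\X_t|>M_I/(4l)>x:=a_n/(4ly_n).
\]
Among these there are at least $m^2/16$ pairs at distance at least $m/4$. By Markov's inequality for the number of such pairs, this has probability at most
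\[
16m^{-2}n^2\big(\ov F(x)^2+\kappa([m/4])\big)\le Cl^2\big((ly_n)^4/n^2+l\vep_n/n\big).
\]
This proves \eqref{crude}.

\emph{Step 4: decoupling.}
Split $\{1,\dots,n\}$ into four intervals whose lengths differ by at most one. For each of them, $I$, choose a non-adjacent one, $I'$. It suffices to prove the uniform integrability of $R=|\wt\Sv_I|/(M_n\vee|\cc_n|)$. Put $W=W_I\wedge n$ and $D=1\vee(a_n/M_{I'})$. For large $n$ we have $R\le T_I\le n$ and $R\le WD$. So for $K\le n$ and $l=n/K$,
\[
\P(R>K)\le\P(T_I>K,D\ge l)+\sum_{0\le j\le\log_2l}\P(W>K2^{-j-1},D\ge2^j).
\]
Each probability on the right is at most the product of its two marginal probabilities plus $\kappa([n/5])$. By \eqref{low} and \eqref{crude},
\[
\P(R>K)\le C(1+\log l)\frac{\vep_n}n+C\sum_{j\ge0}e^{-2^{j\rho}}\P(W>K2^{-j-1}).
\]
Integration over $K\in[K_0,n]$ gives
\[
\E[(R-K_0)_+]\le C\vep_n+C\sum_{j\ge0}2^je^{-2^{j\rho}}\E[(W-K_02^{-j-1})_+].
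\]
By \eqref{UI} and dominated convergence, this tends to $0$ as $n\to\infty$ and then $K_0\to\infty$. Since $R$ is bounded for each fixed $n$, uniform integrability follows.

\emph{Step 5: the limit.}
Given $\eta_\a=y$, the Poisson process consists of a point distributed as $y\wt\Q$ and an independent Poisson process with intensity $\nu$ restricted to $\{\|\x\|_\infty<y\}$. Hence
\[
\E[\bxi_\a\mid\eta_\a=y]=y\,\E\Big[\sum_t\wt\Q_t\Big]+\int\sum_t\big(\x_t\1(\|\x\|_\infty<y)-\chi(\x_t)\big)\nu(d\x).
\]
The integral converges absolutely under \eqref{Q}. It equals $\theta\a(1-\a)^{-1}y^{1-\a}\E[\sum_t\wt\Q_t]$ for $\a\ne1$, and $\theta\,\E[\sum_t\wt\Q_t\log(y|\wt\Q_t|)]$ for $\a=1$. The variable $V=\theta\eta_\a^{-\a}$ is standard exponential, and $\E[V\log V]=1-\gamma_E$. Dividing by $y$ and integrating gives \eqref{mean}.
\end{proof}

\section{Examples}\label{s5}
All examples use the same construction. Let $(V_s)$, $(\sigma_s)$ and $(L_s)$ be independent iid sequences. The $V_s$ are Pareto$(\a)$, the $\sigma_s$ are symmetric signs, and $\P(L_s\ge k)=(k+1)^{-\beta}$ for $k=0,1,\dots$ and some $\beta>1$. Define
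\[
s(t)=\min\{s\le t:\ s+L_s\ge t\}.
\]
This is a.s.\ finite and nondecreasing in $t$. Each $X_t$ below is a function of $t-s(t)$, $\sigma_{s(t)}$, $V_{s(t)}$ and $V_t$. On $\{s(n)\ge1\}$, the sequence $(X_t)_{t\ge n}$ agrees with the one built from the indices $s\ge1$ only. Therefore
\[
\kappa(n)\le2\P(s(n)\le0)=O(n^{1-\beta}).
\]
For $\beta=2$ we have exactly
\[
\P(s(n)\le0)=1-\prod_{j>n}(1-j^{-2})=\frac1{n+1},\qquad\P(s(t)=t)=\frac12 .
\]

\begin{example}[Condition \eqref{old} is not necessary]\label{ex1}
Let $\a\ne1$, $\beta=2$ and $X_t=V_{s(t)}$. Then $\Theta_t=\1(s(t)=s(0))$. With $D=\sum_t\Theta_t$ we have $\|Q\|_1^\a=D^{\a-1}$ and $\P(D>2k)\le2/(k+1)$, so \eqref{Q} holds.

Let $D_{s,n}=\#\{1\le t\le n:s(t)=s\}$. Given $(L_s)$, the sum $G_n=\sum_sD_{s,n}V_s$ is a weighted sum of iid Pareto variables. We have $\max_sD_{s,n}=O_\P(\sqrt n)=o_\P(a_n)$. By the ergodic theorem, $n^{-1}\sum_sD_{s,n}^\a\to\E[D^{\a-1}]$ in probability. Taking conditional characteristic functions, we obtain \eqref{G}. Hence Theorem \ref{thB} gives \eqref{J}.

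On the other hand, the events $\{s(m)=m,\ L_m\ge2j\}$, $-j<m\le0$, are disjoint and imply $s(j)=s(0)$. Thus
\[
\P(s(j)=s(0))\ge\tfrac12\,j\,(2j+1)^{-2},
\]
which is not summable. The expectation in \eqref{old} is at least $\ov F(a_n)\P(s(j)=s(0))$. So \eqref{old} fails for every $r_n\to\infty$.
\end{example}

\begin{example}[The rate \eqref{rate} is optimal]\label{ex2}
Let $\a\in(1,2)$, $\beta=\a$ and $X_t=\sigma_{s(t)}V_t$. Then $\kappa(n)=O(n\ov F(n))$. The $|X_t|$ are iid, so \eqref{Q}, \eqref{G} and \eqref{M} hold, and so does \eqref{LD}, being necessary for \eqref{G} in the iid case. We show that \eqref{J} fails. Write
\[
S_n=\sum_{t=1}^n\sigma_{s(t)}(V_t-\E[V_0])+\E[V_0]\,\Sigma_n,\qquad\Sigma_n=\sum_s\sigma_sD_{s,n}.
\]
By the ergodic theorem, the proportion of positive signs $\sigma_{s(t)}$ tends to $1/2$. So, given the signs, the first sum divided by $a_n$ converges in distribution to $\xi_\a$. Hence $a_n^{-1}S_n\std\xi_\a$ would force $\Sigma_n/a_n\to0$ in probability.

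Let $s^*$ be the first $s\ge1$ with $L_s\ge3a_n$. Then $\P(s^*\le n/2)$ has a positive limit. The probability that $s+L_s\ge s^*+a_n$ for some $s<s^*$ is at most $\sum_{k\ge a_n}\P(L_0\ge k)\to0$. Hence $\liminf_n\P(\max_sD_{s,n}\ge a_n)>0$. By the symmetry of the signs, $\liminf_n\P(|\Sigma_n|\ge a_n)>0$.
\end{example}

\begin{example}[The expectations need not converge]\label{ex3}
Let $\a\in(0,2)$, $\beta=2$, $I_t=\1(s(t)=t)$ and $X_t=I_tV_t+1-I_t$. Then $\kappa(n)=O(1/n)$, $a_n\sim(n/2)^{1/\a}$, and $\Theta_t=0$ for $t\ne0$. Moreover, $\var(\sum_{t\le n}I_t)=O(n\log n)$.

For $\a<1$ we have $G_n=\sum_{t\le n}I_tV_t+O(n)$. For $\a\ge1$, with $m_n=a_n\E[\chi(V_0/a_n)]=O(\log n)$ and large $n$,
\[
G_n-a_nb_n'=\sum_{t\le n}I_t(V_t-m_n)+(m_n-1)\sum_{t\le n}(I_t-\tfrac12).
\]
In both cases the last term is $o_\P(a_n)$. Conditioning on $(I_t)$ gives \eqref{G}, and Theorem \ref{thB} gives \eqref{J}. Since $X_t\le V_t$, condition \eqref{old} holds for all short blocks. By \eqref{J} and \eqref{block}, so does \eqref{MX}.

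With probability $1/(n+1)$ we have $X_1=\dots=X_n=1$, and then $|T_{n,\infty}|\ge n/C$. So uniform integrability fails for every $\a$, and $o(1/n)$ cannot be replaced by $O(1/n)$ in Theorem \ref{thC}. For $\a<1$ all assumptions of \cite{MMW} hold. However, $S_n/M_n$ is positive and equals $n$ on this event, so
\[
\liminf_{n\to\infty}\E[S_n/M_n]\ge\frac1{1-\a}+1>\frac1{1-\a}=\E[\xi_\a/\eta_\a].
\]
\end{example}

\appendix
\section{Some auxiliary results}
Here $\a\in(1,2)$ and \eqref{Q} holds. Finite vectors are padded with zeros and viewed as elements of $\ell^1$. Condition \eqref{LD} yields a constant $\Lambda\ge1$ such that
\begin{equation}\label{ub}
\P(G_r>x)\le Cr\ov F(x),\quad\E[G_r\1(G_r>x)]\le Crx\ov F(x),\qquad r\ge1,\ x\ge\Lambda r.
\end{equation}
Indeed, for bounded $r$ the first bound follows from $\P(G_r>x)\le r\ov F(x/r)$, and the second bound follows by integration.

\begin{lemma}\label{lemwin}
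Let $f:\ell^1\to\mathbb C$ be shift-invariant and Lipschitz, and let it vanish on $\{\|\x\|_1\le\delta\}$ for some $\delta>0$. Put
\[
m_f(r,x)=\frac{\E[f(x^{-1}(\X_1,\dots,\X_r))]}{r\ov F(x)} .
\]
\begin{enumerate}
\item[(a)] We have $\lim_{k\to\infty}\lim_{x\to\infty}m_f(k,x)=\int f\,d\nu$.
\item[(b)] Under \eqref{LD}, $m_f(r,x)\to\int f\,d\nu$ as $r\to\infty$ and $x/r\to\infty$.
\end{enumerate}
\end{lemma}

Part (b) is close to the cluster convergence in \cite[Theorem 2.1]{BMW}. Here \eqref{LD} is the only assumption.

\begin{proof}
(a) By Lemma \ref{lemRV}, the inner limit is the $\nu$-integral of
\[
f_k(\x)=k^{-1}\sum_tf(\x_{t+1},\dots,\x_{t+k}).
\]
The functions $f_k$ are Lipschitz uniformly in $k$ and converge to $f$ on finitely supported sequences. So they converge to $f$ on $\ell^1$. They are dominated by $C\|\x\|_1\1(\|\x\|_1>\delta)$, which is $\nu$-integrable.

(b) Cut $\w=x^{-1}(\X_1,\dots,\X_r)$ into windows $\w_j$ of fixed length $k$. The last window may be shorter; its contribution to the expectations below is $O(\ov F(x))$ and thus negligible. Put $z_j=\|\w_j\|_1$, $B=\sum_jz_j$ and $R=B-\max_jz_j$. For $\vep>0$ consider
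\[
D=(B-\vep)_+-\sum_j(z_j-\vep)_+=\sum_j(z_j\wedge\vep)-B\wedge\vep\ \ge0 .
\]
If $R>2\vep$, then $D\ge\vep$; to see this, distinguish whether $\max_jz_j\ge\vep$ or not. By \eqref{LD} and Karamata's theorem,
\[
\frac{\E[(B-\vep)_+]}{r\ov F(x)}\to\frac{c_Q\,\vep^{1-\a}}{\a-1}=\int(\|\x\|_1-\vep)_+\,\nu(d\x).
\]
By (a), $\sum_j\E[(z_j-\vep)_+]/(r\ov F(x))$ has the same limit if we afterwards let $k\to\infty$. Therefore
\[
\lim_{k\to\infty}\limsup\frac{\P(R>2\vep)}{r\ov F(x)}=0 .
\]
Comparing $\w$ with its largest window, we get for every $K>0$,
\begin{align*}
\Big|f(\w)-\sum_jf(\w_j)\Big|&\le CR\,\1(B>\delta)\\
&\le C\big(2\vep\1(B>\delta)+K\1(R>2\vep)+B\1(B>K)\big).
\end{align*}
Take expectations, divide by $r\ov F(x)$ and use \eqref{ub}. After $k\to\infty$, the resulting bound is $C(\vep\delta^{-\a}+K^{1-\a})$, which can be made arbitrarily small. Now (b) follows from (a).
\end{proof}

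The next proof uses a doubling argument of the kind familiar from the central limit theory of mixing sequences.

\begin{lemma}\label{lemvar}
Assume \eqref{ub} and $\kappa(n)=O(n\ov F(n))$. Let $y:\R^d\to\R$ be measurable with $|y(\z)|\le C|\z|$, and put $U_r=\sum_{t=1}^ry(\X_t)$. There is an integer $L\ge2$ such that, for $r\in\{L^j:j\ge0\}$ and $x\ge\Lambda r$,
\begin{align*}
\E\big[(U_r-\E[U_r])^2\1(G_r\le x)\big]&\le Crx^2\ov F(x),\\
\E\big[|U_r-\E[U_r]|\,\1(G_r>x)\big]&\le Crx\ov F(x).
\end{align*}
\end{lemma}

\begin{proof}
The second bound follows from \eqref{ub} and $|\E[U_r]|\le Cr$. For the first, put
\[
U_r^*=U_r\1(G_r\le\Lambda r),\qquad v(r)^2=\var(U_r^*),\qquad w(r)^2=r^3\ov F(r).
\]
Split a block of length $Lr$ into $L$ sub-blocks of length $r$, and let $U_{r,1}^*,\dots,U_{r,L}^*$ be the corresponding truncated sums. Below, $C_L$ denotes constants that may depend on $L$.

The difference $U_{Lr}^*-\sum_jU_{r,j}^*$ is bounded by $CLr$. It vanishes unless the sum of norms over some sub-block exceeds $\Lambda r$. By \eqref{ub}, its second moment is at most $C_Lw(r)^2$. Non-adjacent sub-blocks have covariance at most $Cr^2\kappa(r)\le Cw(r)^2$, so
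\[
\var\Big(\sum_jU_{r,j}^*\Big)\le3Lv(r)^2+C_Lw(r)^2 .
\]
Consequently,
\[
v(Lr)\le\sqrt{3L}\,v(r)+C_Lw(r).
\]
Now $w(Lr)/w(r)\to L^{(3-\a)/2}$, and $(3-\a)/2>1/2$. Fix $L$ with $L^{(3-\a)/2}>2\sqrt{3L}$. Then $v(Lr)/w(Lr)\le\frac12v(r)/w(r)+C_L$ for large $r$. Hence $v(r)\le Cw(r)$ for all powers $r$ of $L$.

Finally, on $\{G_r\le x\}$,
\[
|U_r-\E[U_r]|\le|U_r^*-\E[U_r^*]|+CG_r\1(\Lambda r<G_r\le x)+C\E[G_r\1(G_r>\Lambda r)].
\]
By \eqref{ub} and Karamata's theorem, the three terms have second moments of order at most $w(r)^2$, $rx^2\ov F(x)$ and $r^4\ov F(r)^2$. Since $r\ov F(r)$ is bounded and $w(r)^2\le Crx^2\ov F(x)$ by Potter's bounds, the first bound follows.
\end{proof}

\end{document}
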